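\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\I{\mathrm i}
\def\fg{\mathfrak g}\def\fk{\mathfrak k}\def\fp{\mathfrak p}\def\fa{\mathfrak a}
\def\fm{\mathfrak m}\def\fh{\mathfrak h}\def\ft{\mathfrak t}\def\fn{\mathfrak n}
\def\fq{\mathfrak q}\def\fu{\mathfrak u}\def\fs{\mathfrak s}\def\fl{\mathfrak l}
\def\fr{\mathfrak r}\def\cL{\mathcal L}\def\cF{\mathcal F}
\def\ad{\operatorname{ad}}\def\Aut{\operatorname{Aut}}\def\Int{\operatorname{Int}}
\def\id{\mathrm{id}}\def\alg{\mathrm{alg}}

\title{\bf Lorentzian symmetric spaces with discrete Jacobi spectrum and affine Kac-Moody algebras}
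\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Cahen-Wallach classification of Lorentzian symmetric spaces to infinite dimensions, on the level of curvature tensors. The only hypothesis is that the Jacobi operator of one timelike vector has discrete spectrum. Such a space is the product of a finite dimensional Riemannian symmetric space and an indecomposable one. If the latter has no parallel null vector, then either it has constant curvature, or its Jacobi eigenvalues grow exponentially in number and it comes from a contragredient Lie algebra, such as $E_{10}$.

The indecomposable spaces with a parallel null vector are determined completely, together with a full set of invariants. They are obtained by joining affine Kac-Moody symmetric spaces and Cahen-Wallach spaces along a common null direction. In particular the affine Kac-Moody symmetric spaces, which so far have been defined through their isometry algebras, are characterized by curvature and holonomy alone.

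\medskip\noindent
key words: Lorentzian symmetric spaces, Kac-Moody symmetric spaces, plane waves, Jacobi operator, contragredient Lie algebras
\end{abstract}

\section{Introduction}

This paper is concerned with Lorentzian symmetric spaces whose dimension may be infinite. In finite dimensions they were classified by Cahen and Wallach \cite{CW}: up to a Riemannian factor there are only the line, the de Sitter and anti-de Sitter spaces, and a family of plane waves (see also \cite{KO}). In infinite dimensions further examples arise from affine Kac-Moody algebras. They were proposed by Terng \cite{Ter} in connection with polar actions on Hilbert spaces \cite{HPTT}, and were developed by Heintze \cite{Hei}, Popescu \cite{Pop} and Freyn (\cite{Fre1}, \cite{Fre2}). Their classification \cite{Fre3} rests on that of the involutions of affine Kac-Moody algebras (\cite{B3R}, \cite{HG}).

In all this work the Kac-Moody algebra is given in advance. It is part of the definition of the space (\cite{Fre1}, Definition 5.8), and the same is true for the spaces of indefinite type in \cite{FHHK}. This leaves open which Lorentzian symmetric spaces exist in infinite dimensions, and whether those of Kac-Moody type can be recognized from their geometry. Duchesne's classification \cite{Duc} does not reach these questions. It deals with Riemannian Hilbert manifolds whose curvature operator has a fixed sign, whereas the Kac-Moody spaces have indefinite metric and unbounded curvature.

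We assume no grading, no sign of the curvature and nothing about the isometry algebra. Following Cartan, we identify a symmetric space with its tangent space $\fp$, equipped with the metric and the curvature tensor $R$; we do not construct manifolds. The space is called \emph{discrete} if the Jacobi operator $R(\cdot,d)d$ of some timelike vector $d$ has discrete spectrum (Chapter 2). This is automatic in finite dimensions, and it is the analogue of the Fredholm condition in Terng's theory. Let $N(r)$ be the number of eigenvalues of modulus at most $r^2$.

Our main result (Theorem \ref{main}) says that a discrete Lorentzian symmetric space is the product of a finite dimensional Riemannian symmetric space and an indecomposable one, and that an indecomposable one is of exactly one of the following types.
\begin{enumerate}
\item[(I)] It has finite dimension and constant curvature.
\item[(II)] It has a parallel null vector, and is one of the plane waves $M(\cF)$ of Chapter~3.
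\item[(III)] Its transvection algebra has no proper ideal invariant under the symmetry, and $N(r)$ grows at least exponentially.
\end{enumerate}
The plane wave $M(\cF)$ is built from a family $\cF$ of blocks. A block is either a Cahen-Wallach oscillator or a twisted loop algebra with an involution that reverses the loops. We also decide when two plane waves are isomorphic (Theorem \ref{iso}). Hence the classification is complete for spaces with a parallel null vector, and for all spaces with subexponential $N(r)$. The affine Kac-Moody symmetric spaces turn out to be precisely the infinite dimensional spaces of type (II) whose holonomy representation on the screen space is indecomposable (Corollary \ref{char}). Type (III) does occur. For it we prove a structure theorem (Proposition \ref{contra}), but we do not give a list.

On the algebraic side the closest earlier results are the recognition theorems of Borcherds \cite{Bor} and of Allison, Berman, Gao and Pianzola \cite{ABGP}. These start from a Lie algebra with a positive contravariant form, respectively with a root decomposition satisfying suitable axioms. We use Borcherds' way of finding simple roots. The new difficulty is that the metric controls only $\fp$. The induced form on the holonomy algebra can have the wrong sign, as it does for de Sitter space, and there is no Killing form to compare it with. In Chapter 4 we show that a wrong sign always produces a timelike restricted root. In the absence of such roots we obtain a plane wave (Chapter 5). In their presence we obtain constant curvature or a free Lie subalgebra (Chapter 6). Chapter 7 collects the results, and the Appendix contains what we need about contragredient Lie algebras.

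\section{Discrete Lorentzian symmetric spaces}

A \emph{symmetric space} is a real vector space $\fp$ with a nondegenerate symmetric bilinear form $\langle\,,\rangle$ and an algebraic curvature tensor $R$ which is annihilated by all $R(x,y)$. The span $\fk$ of the $R(x,y)$ is the \emph{holonomy algebra}, and the \emph{transvection algebra} is $\fg=\fk\oplus\fp$ with $[x,y]=-R(x,y)$ and $[A,x]=Ax$. It carries the involution $\theta$ with eigenspaces $\fk$ and $\fp$. The metric extends to a nondegenerate invariant form $B$ on $\fg$ by $\fk\perp\fp$ and $B(A,[x,y])=\langle Ax,y\rangle$. Conversely, a Lie algebra with an involution and such a form defines a symmetric space, and is its transvection algebra if $[\fp,\fp]=\fk$.

A vector of $\fp$ is \emph{parallel} if it is annihilated by $\fk$. The space is \emph{decomposable} if $\fp$ is the orthogonal direct sum of two nonzero $\fk$-invariant subspaces. By the formula for $B$, invariance of two orthogonal complements $\fp_1,\fp_2$ is equivalent to $[\fp_1,\fp_2]=0$. The \emph{dual} space has the same metric and the curvature tensor $-R$. Its transvection algebra is $\fk\oplus\I\fp\subset\fg_\C$, with the form $-B$. The space is \emph{Lorentzian} if it contains a timelike vector with positive definite orthogonal complement.

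\begin{definition}
The Jacobi operator $J=R(\cdot,d)d=-(\ad d)^2|_\fp$ of $d\in\fp$ is \emph{discrete} if $\fp$ is the algebraic direct sum of its eigenspaces and if, for each $r$, the number $N(r)$ of eigenvalues of modulus at most $r^2$ is finite. Eigenvalues are counted with multiplicity. A Lorentzian symmetric space is \emph{discrete} if some timelike vector has a discrete Jacobi operator.
\end{definition}

Completions are discussed in Remark \ref{smooth}. In the rest of this chapter, and in Chapters 4 to 6, $\fp$ is a discrete Lorentzian symmetric space and $d$ is such a vector.

\begin{lemma}\label{roots}
There is a finite dimensional abelian subspace $\fa\subset\fp$ containing $d$ such that
\[
\fg_\C=\fm_\C\oplus\fa_\C\oplus\bigoplus_{\lambda\in\Sigma}\fg^\lambda .
\]
Here $\fm$ is the centralizer of $\fa$ in $\fk$, and $\fg^\lambda\ne0$ is the weight space of the nonzero linear form $\lambda:\fa\to\C$. Each $\lambda\in\Sigma$ is real valued or purely imaginary, and
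\[
\sum_{|\lambda(d)|\le r}\dim\fg^\lambda=2\,(N(r)-\dim\fa).
\]
\end{lemma}

\begin{proof}
Since $\fp$ generates $\fg$, the operator $\ad d$ is locally finite. It interchanges the $\fk$- and $\fp$-parts of each generalized eigenspace $\fg(\mu)$ of $(\ad d)^2$, bijectively if $\mu\ne0$. Hence these $\fg(\mu)$ have finite dimension. They are normalized by the finite dimensional subalgebra $\mathfrak f=\fp_0+[\fp_0,\fp_0]$, where $\fp_0=\ker J$. We claim:
\begin{equation}\label{jac}
\text{if $x,y\in\fp_0$ and $A=[x,y]$ commutes with $x$ and $d$, then $A=0$.}
\end{equation}
Indeed, on $\mathfrak f$ and on each $\fg(\mu)$ with $\mu\neq0$, the commutator $\ad A=[\ad x,\ad y]$ commutes with $\ad x$, so it is nilpotent by Jacobson's lemma. Thus $A$ is locally nilpotent on $\fp$. But $A$ kills $d$ and is skew on the Euclidean space $d^\perp$, so $A=0$.

Taking $x=d$ we get $[d,\fp_0]=0$. Let $\fa$ be a maximal abelian subspace of $\fp_0$ containing $d$. The operators $\ad x\,\ad y|_\fp$ with $x,y\in\fa$ are symmetric, commute with each other and kill $d$. Therefore they are simultaneously diagonalizable. Let $v$ be a joint eigenvector, with eigenvalues $q(x,y)$. The symmetric form $q$ satisfies $q(x,y)^2=q(x,x)q(y,y)$. Hence $q(x,y)=\lambda(x)\lambda(y)$, with $\lambda$ real or purely imaginary.

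If $\lambda=0$, then $v\in\fp_0$, and \eqref{jac} gives $[\fa,v]=0$, that is $v\in\fa$. Otherwise choose $y$ with $\lambda(y)\ne0$. Then
\[
\lambda(y)^2[x,v]=[y,[x,[y,v]]]=\lambda(x)\lambda(y)[y,v],
\]
so that $v\pm\lambda(y)^{-1}[y,v]$ has weight $\pm\lambda$. It follows that $\fg_\C$ is a sum of weight spaces. For $\lambda\ne0$, the map $x\mapsto x-\theta x$ identifies $\fg^\lambda$ with the complexified joint eigenspace belonging to $\pm\lambda$. On this space $J=-\lambda(d)^2$.
\end{proof}

The elements of $\Sigma$ are the \emph{restricted roots}. We call them \emph{hyperbolic} if they are real valued and \emph{elliptic} otherwise; duality interchanges the two kinds. Define $t_\lambda\in\fa_\C$ by $B(t_\lambda,\cdot)=\lambda$. For $x\in\fg^\lambda$ and $y\in\fg^{-\lambda}$, the $\fa_\C$-component of $[x,y]$ is $B(x,y)t_\lambda$. We call $\lambda$ \emph{timelike} if the line $\fa\cap\C t_\lambda$ is timelike.

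\begin{lemma}\label{split}
\begin{enumerate}
\item[(i)] Suppose that $\fa=\fa_1\oplus\fa_2$ is an orthogonal decomposition with $\fa_1,\fa_2\ne0$, and that each restricted root vanishes on $\fa_1$ or on $\fa_2$. Then $\fp$ is decomposable.
\item[(ii)] The center of $\fg$ is the space of parallel vectors. It is equal to the common kernel of the restricted roots in $\fa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\fp_j$ be the sum of $\fa_j$ and the joint eigenspaces of those roots which do not vanish on $\fa_j$. If $\lambda$ belongs to $\fp_1$ and $\mu$ to $\fp_2$, then $\lambda\pm\mu$ is not a weight. Hence $[\fp_1,\fp_2]=0$.

(ii) The center is $\theta$-invariant and $\fk$ acts faithfully on $\fp$. So the center lies in $\fp$, and then in $\fa$. If $x$ is parallel, then $B([x,\fp],\fk)=0$, so $x$ is central.
\end{proof}

\section{Plane waves}

We now construct the spaces of type (II) and determine their isomorphism classes. For a compact semisimple Lie algebra $\fu$, an automorphism $\sigma$ and $l>0$, let
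\[
\cL(\fu,\sigma,l)=\Big\{u:\R\to\fu\ \Big|\ u(s+2l)=\sigma u(s),\ \ u(s)=\sum u_\nu e^{\I\nu s}\Big\},
\]
where the sums are finite, $\nu\in\R$ and $u_\nu\in\fu_\C$. The bracket is pointwise. At any given point, $u(s)$ and $u'(s)$ can be prescribed arbitrarily.

Let $\fs$ be compact and simple. If $\sigma_0$ has finite order, then $\cL(\fs,\sigma_0,\pi)$ is the usual twisted loop algebra $L_\alg(\fs,\sigma_0)$. An arbitrary $\sigma$ can be written as $e^{2l\ad x}\sigma_0$, with $\sigma_0$ of finite order and $\sigma_0x=x$, because it generates a dense subgroup of a compact abelian group. The map $u(s)\mapsto e^{s\ad x}u(s)$ and a change of scale then identify $L_\alg(\fs,\sigma_0)$ with $\cL(\fs,\sigma,l)$. So a theorem of Heintze and Gro{\ss} (\cite{HG}, Theorem 8.5) takes the following form.

\begin{enumerate}
\item[(S)] If $\fs$ and $\tilde\fs$ are compact and simple, then every isomorphism $\varphi:\cL(\fs,\sigma,l)\to\cL(\tilde\fs,\tilde\sigma,\tilde l)$ is given by $\varphi u(s)=\varphi_s\big(u(\pm(l/\tilde l)s+s_0)\big)$, with a smooth curve of isomorphisms $\varphi_s:\fs\to\tilde\fs$.
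\end{enumerate}

\begin{definition}
A \emph{block} is a Lie algebra $\fl$ with an involution $\theta$, an invariant form $B$ and a derivation $D$, of one of the following two kinds.
\begin{enumerate}
\item[(a)] The \emph{oscillator} with parameter $\kappa\in\R\setminus\{0\}$. Here $\fl=\R A\oplus\R w$ is abelian, and
\[
\theta A=A,\quad \theta w=-w,\quad Dw=A,\quad DA=-\kappa w,
\]
\[
B(w,w)=1,\quad B(A,w)=0,\quad B(A,A)=\kappa .
\]
\item[(b)] The \emph{loop block} with data $(\fu,b,\rho_0,\rho_1,l,\epsilon)$. Here $\fu$ is a compact Lie algebra with an invariant inner product $b$, the $\rho_j$ are isometric automorphisms with $\rho_j^2=\id$, $l>0$ and $\epsilon=\pm1$. We require that either $\fu$ is simple, or $\fu=\fs\oplus\fs$ with $\fs$ simple and both $\rho_j$ interchange the summands. For $\epsilon=1$ we put
\[
\fl=\cL(\fu,\rho_1\rho_0,l),\quad \theta u(s)=\rho_0u(-s),\quad Du=u',
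\]
\[
B(u,v)=\frac12\int_0^{2l}b(u,v)\,ds .
\]
For $\epsilon=-1$ we multiply $D$ and the $(-1)$-eigenspace of $\theta$ by $\I$, and replace $B$ by $-B$.
\end{enumerate}
\end{definition}

In every block $D$ is skew and anticommutes with $\theta$, and $B$ is positive definite on the $(-1)$-eigenspace $W$ of $\theta$. On the $(+1)$-eigenspace of a loop block, $B$ is definite of sign $\epsilon$.

Let $\cF=(\fl_j)$ be a nonempty family of blocks, and let $\fl,\theta,B,D,W$ now denote the direct sums. We call $\cF$ \emph{admissible} if $D^2|_W$ has only finitely many eigenvalues, counted with multiplicity, in each bounded interval. We form the double extension (cf.\ \cite{MR})
\begin{equation}\label{double}
\fg=\R d_0\oplus\fl\oplus\R c,\qquad [d_0,u]=Du,\qquad [u,v]=[u,v]_\fl+B(Du,v)\,c .
\end{equation}
Here $c$ is central, $c$ and $d_0$ are null vectors orthogonal to $\fl$, $B(c,d_0)=1$, and $\theta c=-c$, $\theta d_0=-d_0$. The resulting symmetric space $\fp=\R d_0\oplus W\oplus\R c$ is the \emph{plane wave} $M(\cF)$.

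Finite families of oscillators give the Cahen-Wallach spaces. A single loop block gives the (irreducible) \emph{affine Kac-Moody symmetric spaces}, in their algebraic version. They are of compact type if $\epsilon=1$ and of noncompact type if $\epsilon=-1$.

\begin{proposition}\label{model}
If $\cF$ is admissible, then $M(\cF)$ is an indecomposable discrete Lorentzian symmetric space. Its transvection algebra is $\fg$, and its parallel vectors are the multiples of $c$.
\end{proposition}

\begin{proof}
The vector $d_0-c$ is timelike. Its Jacobi operator is $-D^2$ on $W$ and vanishes on $c$ and $d_0$. So the space is discrete.

We have $[\fp,\fp]=\bigoplus_j(DW_j+[W_j,W_j])$, and each summand is $D^2$-invariant. If a summand were smaller than $\fk\cap\fl_j$, there would be a nonzero $A\in\fk\cap\fl_j$ orthogonal to it, and $\fl_j$ would be a loop block. This $A$ would commute with $\fp$, hence with $W_j+DW_j$. But $W_j+DW_j$ contains all eigenspaces of $D^2$ with nonzero eigenvalue, and their values at any point span $\fu_\C$. So $A=0$, and $[\fp,\fp]=\fk$.

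Next we show that, for $w\in\fl$, the derivation $D'=D+\ad w$ annihilates no nonzero ideal of $\fl$. By projecting we may consider a single block. For an oscillator $D'$ is invertible. In a loop block such an ideal commutes with the image of $D'$, whose values at any point span $\fu_\C$. So the ideal is zero.

It follows at once that the center of $\fg$ is $\R c$. Suppose that $\fp=\fp_1\oplus\fp_2$ is a decomposition with $\fp_2\ne0$ positive definite. Both components of $c$ are central, so $c\in\fp_1$. Then $\fp_1$ contains a vector $d_0+w+tc$ with $w\in W$. It commutes with the ideal $\fp_2+[\fp_2,\fp_2]\subset c^\perp$, whose image in $\fl=c^\perp/\R c$ is not zero. This contradicts what we have just shown.
\end{proof}

\begin{definition}
Two oscillators are \emph{equivalent} if they have the same $\kappa$. Two loop blocks are \emph{equivalent} if they have the same $l$ and $\epsilon$ and if, possibly after interchanging $\rho_0$ and $\rho_1$, there are isometric isomorphisms $\psi_0,\psi_1:\fu\to\tilde\fu$ with
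\[
\psi_j\rho_j\psi_j^{-1}=\tilde\rho_j\qquad\text{and}\qquad\psi_0^{-1}\psi_1\in\Int\fu .
\]
Two families are equivalent if there is a bijection between them under which corresponding blocks are equivalent. To \emph{rescale} a family by $r>0$ means to replace every $\kappa$ by $r^2\kappa$ and every pair $(b,l)$ by $(rb,l/r)$.
\end{definition}

For simple $\fu$ the classes of pairs $(\rho_0,\rho_1)$ are listed in Table 3 of \cite{HG}. For $\fu=\fs\oplus\fs$ we may take $\rho_0(x,y)=(y,x)$ and $\rho_1(x,y)=(\sigma y,\sigma^{-1}x)$. The classes then correspond to the conjugacy classes of $\sigma$ in $\Aut\fs/\Int\fs$, that is to the affine Dynkin diagrams.

\begin{theorem}\label{iso}
Let $\cF$ and $\tilde\cF$ be admissible. Then $M(\cF)$ and $M(\tilde\cF)$ are isomorphic if and only if $\tilde\cF$ is equivalent to a rescaling of $\cF$.
\end{theorem}

\begin{proof}
Rescaling amounts to replacing $(c,d_0)$ by $(c/r,rd_0)$. Furthermore, every null vector $d_0+w+tc$ with $w\in W$ can play the role of $d_0$ in \eqref{double}, with $D$ replaced by $D+\ad w$. An isomorphism of plane waves preserves $\R c$, and $\theta$ changes the sign of $c$. Hence $M(\cF)\cong M(\tilde\cF)$ if and only if, after a rescaling, there are $w\in\tilde W$ and an isomorphism $\varphi:\fl\to\tilde\fl$, preserving $\theta$ and $B$, such that
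\begin{equation}\label{intertw}
\varphi D=(\tilde D+\ad w)\,\varphi .
\end{equation}

We shall use translations. For a loop block, $u(s)\mapsto u(s+l)$ is an isomorphism onto the block with involutions $(\rho_1,\rho_1\rho_0\rho_1)$, and conjugation by $\rho_1$ turns these into $(\rho_1,\rho_0)$. If $\fu=\fs\oplus\fs$, then translating the two components by $s_0$ and $-s_0$ is an automorphism of the block, for any $s_0$.

(i) Suppose that $\varphi$ is given. The center of $\fl$ is the sum of the oscillators, and $\varphi$ intertwines $D$ and $\tilde D$ on it. So the numbers $\kappa$ agree, with multiplicities.

The algebra $[\fl,\fl]_\C$ is a direct sum of ideals $\cL(\fs,\sigma,l)_\C$ with $\fs$ simple. These are perfect. They are also indecomposable, because the values of a nonzero ideal fill $\fs_\C$ outside a discrete set. A decomposition of a Lie algebra into perfect indecomposable ideals is unique. The loop blocks correspond to the $\theta$-orbits of these ideals, so $\varphi$ maps loop blocks to loop blocks. It preserves the signs $\epsilon$, and by duality we may consider a single block with $\epsilon=1$.

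Apply (S) to the one or two summands of the block. Comparing the coefficients of $u'$ in \eqref{intertw} gives $\tilde l=l$ and $\varphi u(s)=\varphi_su(s+s_0)$ on each summand. Since $\varphi$ commutes with $\theta$, we have $s_0\in l\Z$ if $\fu$ is simple, while in the other case the two shifts are opposite modulo $2l$. By means of translations we may therefore assume $\varphi u(s)=\varphi_su(s)$. The $\varphi_s$ are isometric because $\varphi$ is, and
\[
\tilde\rho_0\,\varphi_{-s}=\varphi_s\,\rho_0,\qquad \varphi_{s+2l}\,\rho_1\rho_0=\tilde\rho_1\tilde\rho_0\,\varphi_s .
\]
This gives $\tilde\rho_0\varphi_0=\varphi_0\rho_0$ and $\tilde\rho_1\varphi_l=\varphi_l\rho_1$. So the blocks are equivalent, with $\psi_0=\varphi_0$ and $\psi_1=\varphi_l$.

(ii) Conversely, consider two equivalent loop blocks, again with $\epsilon=1$. We may assume $\tilde\fu=\fu$, $\tilde\rho_0=\rho_0$ and $\tilde\rho_1=g\rho_1g^{-1}$ with $g\in\Int\fu$. By the hyperpolarity of Hermann actions (\cite{HPTT}, or the proof of Lemma 8.19 in \cite{HG}) we can write $g=k_0e^{\ad X}k_1$, where $k_j\in\Int\fu$ commutes with $\rho_j$ and $\rho_0X=\rho_1X=-X$. After conjugating by $k_0$ we may take $g=e^{\ad X}$. Then $\varphi u(s)=e^{(s/l)\ad X}u(s)$ is an isomorphism between the two loop algebras which preserves $\theta$ and $B$. It satisfies \eqref{intertw} with the constant loop $w=-X/l\in\tilde W\cap\ker\tilde D$. As $\tilde\cF$ is admissible, $\tilde W\cap\ker\tilde D$ has finite dimension. So $w\ne0$ for only finitely many blocks, and we can add up over all blocks.
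\end{proof}

\begin{remark}
An admissible family may contain infinitely many loop blocks. All but finitely many of them must satisfy $\fu^{\rho_0}+\fu^{\rho_1}=\fu$. An example is $\fu=\mathfrak{so}(2n)$, $n\geq3$, with fixed algebras $\mathfrak u(n)$ and $\mathfrak{so}(2n-1)$, and with lengths $l=1,\frac12,\frac13,\dots$.
\end{remark}

\section{The root decomposition}

We return to the situation of Chapter 2. Let $\fq$ and $\fq'$ be the subalgebras of $\fg_\C$ generated by the $\fg^\lambda$ with $\lambda$ hyperbolic, respectively elliptic. The sum of a hyperbolic and an elliptic root is not a weight. Therefore $\fq$ and $\fq'$ are commuting ideals. They are invariant under $\theta$ and under the conjugation $x\mapsto\bar x$ with respect to $\fg$. Duality interchanges them, so it is enough to study $\fq$.

\begin{lemma}\label{mred}
The algebra $\fm$ is the direct sum of its center and of compact simple ideals. It is contained in $\fq+\fq'$, and each of its simple ideals lies in $\fq$ or in $\fq'$.
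\end{lemma}

\begin{proof}
Since $\fk=[\fp,\fp]$, the algebra $\fm$ is the sum of the finite dimensional ideals $\fm\cap[\fg^\lambda,\fg^{-\lambda}]$. It acts faithfully and skew-symmetrically on $\fa^\perp\subset\fp$, which is a sum of finite dimensional Euclidean modules. So every finite sum of these ideals is a compact Lie algebra, and the assertions follow.
\end{proof}

Let $\ft\subset\fm$ be the sum of the center and of a maximal abelian subalgebra of each simple ideal. Put $\fh=(\fa\oplus\ft)_\C$. Then $\fg_\C$ is the direct sum of $\fh$ and of finite dimensional root spaces $\fg_\alpha$. For each root there is a unique $h_\alpha\in\fh$ with $B(h_\alpha,\cdot)=\alpha$, and $[x,y]=B(x,y)h_\alpha$ for $x\in\fg_\alpha$, $y\in\fg_{-\alpha}$. We put $(\alpha,\beta)=B(h_\alpha,h_\beta)$ and call $(\alpha,\alpha)$ the \emph{norm} of $\alpha$.

Let $\Delta$ be the set of roots of $\fq$. These are real on $\fa\oplus\I\ft$, and we write them as $\alpha=\lambda+\tau$, where $\lambda=\alpha|_\fa$ and $\tau=\alpha|_{\I\ft}$. The root is \emph{compact} if $\lambda=0$, and \emph{noncompact} otherwise. Conjugation and $\theta$ show that $\lambda-\tau$ and $-\lambda+\tau$ are also in $\Delta$. Note that $B$ may have any signature on $\ft$.

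Define
\[
x^*=-\theta\bar x,\qquad H(x,y)=B(x,y^*),\qquad |x|^2=H(x,x).
\]
The form $H$ is Hermitian, but $|x|^2$ can be negative. For $\alpha\in\Delta$ and $x\in\fg_\alpha$ we have $x^*\in\fg_{-\alpha}$ and $[x,x^*]=|x|^2h_\alpha$. Moreover $H([z,x],y)=H(x,[z^*,y])$.

\begin{lemma}\label{herm}
Let $\alpha,\beta\in\Delta$, $x\in\fg_\alpha\setminus\{0\}$ and $y\in\fg_\beta\setminus\{0\}$.
\begin{enumerate}
\item[(i)] If $\alpha$ is noncompact, then $|x|^2>0$. If $\alpha$ is compact, then $|x|^2(\alpha,\alpha)>0$.
\item[(ii)] If $\alpha,\beta$ are noncompact, $\alpha|_\fa\ne\beta|_\fa$ and $(\alpha,\beta)<0$, then $|[x,y]|^2>0$.
\item[(iii)] If $[x^*,y]=0$, then
\[
|(\ad x)^ny|^2=n!\,(|x|^2)^n\,|y|^2\prod_{k=0}^{n-1}\Big(-(\alpha,\beta)-\frac k2(\alpha,\alpha)\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\lambda=\alpha|_\fa\ne0$, and write $x=A+v$ with $A\in\fk_\C$, $v\in\fp_\C$. Both $x$ and $\bar x$ lie in $\fg^\lambda$, so $B(x,\bar x)=0$. Hence
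\[
|x|^2=-B(A,\bar A)+B(v,\bar v)=2B(v,\bar v).
\]
This is positive because $0\ne v\perp d$. If $\alpha$ is compact, then $x^*=-\bar x$, and $\alpha([x,-\bar x])>0$ holds in every compact simple Lie algebra.

(ii) The Jacobi identity gives
\[
|[x,y]|^2=H(y,[x^*,[x,y]])=|[x^*,y]|^2-(\alpha,\beta)\,|x|^2|y|^2 ,
\]
and $|[x^*,y]|^2\ge0$ by (i).

(iii) This follows by induction from
\[
[x^*,(\ad x)^ny]=-n|x|^2\Big((\alpha,\beta)+\frac{n-1}2(\alpha,\alpha)\Big)(\ad x)^{n-1}y .\qedhere
\]
\end{proof}

Thus $H$ is definite on each root space, and it is negative precisely for the compact roots of negative norm. The next lemma controls these roots.

\begin{lemma}\label{neg}
If $\Delta$ contains a root of negative norm, then it contains a noncompact one. The restriction to $\fa$ of any noncompact root of negative norm is timelike.
\end{lemma}

\begin{proof}
Let $\gamma\in\Delta$ be compact with $(\gamma,\gamma)<0$, and let $0\ne y\in\fg_\gamma$, so that $|y|^2<0$. The $\mathfrak{sl}_2$ generated by $y$ and $y^*$ commutes with $\fq'$. Therefore it acts nontrivially on some hyperbolic $\fg^\lambda$. Choose a root vector $x\in\fg_\beta\subset\fg^\lambda$ which is a lowest weight vector of a nontrivial submodule. Then $[x^*,y]=0$ and $2(\beta,\gamma)/(\gamma,\gamma)<0$, that is $(\beta,\gamma)>0$. The vector $(\ad x)^2y$ lies in $\fg^{2\lambda}$, so Lemma \ref{herm} gives
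\[
0\le|(\ad x)^2y|^2=2\,(|x|^2)^2\,|y|^2\,(\beta,\gamma)\Big((\beta,\gamma)+\frac12(\beta,\beta)\Big).
\]
Hence $(\beta,\beta)\le-2(\beta,\gamma)<0$.

Now let $\alpha=\lambda+\tau$ be noncompact of negative norm, and suppose that $(\lambda,\lambda)\ge0$. Then $(\tau,\tau)<0$, and the root $\beta=-\lambda+\tau$ satisfies $(\alpha,\beta)<0$. By Lemma \ref{herm} (ii), $\alpha+\beta=2\tau$ is a compact root on whose root space $H$ is positive. By part (i) of that lemma $(\tau,\tau)>0$, a contradiction.
\end{proof}

We order the roots lexicographically, using a basis of $\fa$ that begins with $d$, followed by a well-ordered basis of $\I\ft$. Let $\fn$ be the sum of the root spaces of the positive roots in $\Delta$. In each of these root spaces take the $H$-orthogonal complement of its intersection with $[\fn,\fn]$, and choose an orthogonal basis of this complement with $|\cdot|^2=\pm1$. Let $(e_j)$ be the union of these bases and let $\alpha_j$ be the root of $e_j$. Put
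\[
f_j=|e_j|^2e_j^*,\qquad a_{jk}=(\alpha_j,\alpha_k).
\]

\begin{lemma}\label{gen}
The $e_j$ and $f_j$ generate $\fq$, and $[e_j,f_k]=\delta_{jk}h_{\alpha_j}$. If no compact root in $\Delta$ has negative norm, then $a_{jk}\le0$ for $j\ne k$, and $2a_{jk}/a_{jj}\in\Z$ whenever $a_{jj}>0$.
\end{lemma}

\begin{proof}
Each positive root space is spanned by some of the $e_j$ and by brackets of root spaces of smaller positive roots. If the root is compact, the smaller roots belong to the same simple ideal of $\fm$. If it is noncompact, there are only finitely many smaller positive noncompact roots, by Lemma \ref{roots}. So induction shows that the $e_j$ generate $\fn$, and $\fn$ and $\fn^*$ generate $\fq$.

If $\alpha_j>\alpha_k$, then $[e_k^*,e_j]\in\fn$, and $H([e_k^*,e_j],z)=H(e_j,[e_k,z])=0$ for all $z\in\fn$. Hence $[e_j,f_k]=0$. The case $\alpha_j<\alpha_k$ is symmetric, and the case $\alpha_j=\alpha_k$ is clear.

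Under the last assumption, $H$ is positive definite on $\fn$. So all products in Lemma \ref{herm} (iii) with $x=e_j$, $y=e_k$, $j\ne k$ are nonnegative. For $n=1$ this says $a_{jk}\le0$. If $a_{jj}>0$, one of the factors must vanish.
\end{proof}

\section{Spaces without timelike roots}

Join $j$ and $k$ by an edge if $a_{jk}\ne0$. For a connected component $C$ of this graph, let $\fq(C)$ be the subalgebra generated by the $e_j,f_j$ with $j\in C$. By Lemmas \ref{herm} (iii) and \ref{gen}, the $\fq(C)$ commute with each other and their sum is $\fq$. They are ideals of $\fg_\C$.

\begin{lemma}\label{comp}
Suppose that no root in $\Delta$ has negative norm. Then each component $C$ is of one of the following types.
\begin{enumerate}
\item[(H)] $C=\{j\}$ and $a_{jj}=0$.
\item[(A)] $C$ is finite, and $(2a_{jk}/a_{jj})_{j,k\in C}$ is an affine Cartan matrix.
\item[(F)] Every finite subset of $C$ defines a Cartan matrix of finite type.
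\end{enumerate}
In particular $(\,,)$ is positive semidefinite on the real span of $\Delta$. In the cases (H) and (A), $\fq(C)$ contains a nonzero null vector of $\fa$ which is central in $\fg$.
\end{lemma}

\begin{proof}
If $a_{jj}=0$ and $a_{jk}<0$, then $\alpha_k+n\alpha_j$ is a root for all $n\geq0$, by Lemma \ref{herm} (iii). Its norm is negative for large $n$. So $a_{jj}=0$ leads to (H). For the other components, $(2a_{jk}/a_{jj})$ is a generalized Cartan matrix by Lemma \ref{gen}. A finite connected subset of indefinite type would produce a root of negative norm, by (K3) and Lemma \ref{embed} of the Appendix. By (K3), a subset of affine type must then be the whole component.

Put $\delta=\alpha_j$ in case (H). In case (A) let $\delta=\sum n_j\alpha_j$, where $n_j>0$ and $\sum_jn_ja_{jk}=0$. Then $\delta$ is positive, so $h_\delta\ne0$. This element of $\fq(C)$ is null and commutes with $\fq$, $\fq'$ and $\fh$. By Lemma \ref{split} (ii) it lies in $\fa$.
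\end{proof}

\begin{corollary}\label{equiv}
$\Delta$ contains a root of negative norm if and only if some hyperbolic restricted root is timelike.
\end{corollary}

\begin{proof}
One direction is Lemma \ref{neg}. For the other, use Lemma \ref{comp} and the fact that $2\lambda=(\lambda+\tau)+(\lambda-\tau)$ lies in the span of $\Delta$.
\end{proof}

\begin{theorem}\label{wave}
Suppose that $\fp$ is indecomposable, that $\dim\fp\ge2$, and that no restricted root is timelike. Then $\fp\cong M(\cF)$ for an admissible family $\cF$.
\end{theorem}

\begin{proof}
By Corollary \ref{equiv}, Lemma \ref{comp} applies to $\fq$ and, by duality, to $\fq'$.

(i) \emph{There are no components of type (F).} A root of positive norm belongs to exactly one component. Two such roots belong to the same component if and only if they are joined by a chain of such roots in which neighbors are not orthogonal. Also, the span of the roots is definite in type (F) and degenerate in type (A). Hence $\theta$ and conjugation permute the $\fq(C)$ of type (F), and also those of type (A).

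Let $E$ be the real span of the $h_\alpha$, for $\alpha$ a root of a component of $\fq$ of type (F). It is positive definite and invariant under conjugation. So $\fa_1=E\cap\fa$ contains $t_\lambda$ for the restriction $\lambda$ of each of these roots. All other roots vanish on $E$. If a component of type (F) exists, it has a noncompact root, since a nonzero ideal of $\fg_\C$ cannot lie in $\fk_\C$. Then $\fa_1\ne0$, while $\fa_1\ne\fa$ because $d$ is timelike. This contradicts Lemma \ref{split} (i). The same applies to $\fq'$.

(ii) \emph{$\fg$ is a double extension.} By Lemma \ref{split}, $\Sigma$ is not empty and the center of $\fg$ is totally isotropic. By (i) and Lemma \ref{comp} the center is not zero. So it is a null line $\R c$, and we may assume $\langle c,d\rangle=1$. With $d_0=d-\frac12\langle d,d\rangle c$, the algebra $\fg$ takes the form \eqref{double}, where $\fl=c^\perp/\R c$ and $D$ is induced by $\ad d$.

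The $t_\lambda$ span $(\fa\cap c^\perp)_\C$. Together with Lemma \ref{mred} this gives $(c^\perp)_\C=\fq+\fq'$. So $\fl_\C$ is the sum of the images of the components of $\fq$ and $\fq'$. These images are mutually orthogonal and $B$ is nondegenerate on $\fl$, so the sum is direct. For every component, $h_\delta$ is a nonzero multiple of $c$, and hence $\delta(d)\ne0$.

(iii) \emph{The blocks.} By Lemma \ref{embed} and (K4), the image of a component of type (A) is a complex loop algebra. The image of a component of type (H) is spanned by $e_j$ and $f_j$. The latter images therefore add up to the complexified center of $\fl$, and $D$ is invertible there. An orthonormal eigenbasis for $D^2$ in the $(-1)$-eigenspace of $\theta$ splits this center into oscillators.

Let $C$ be of type (A). By duality we may assume that it belongs to $\fq$. The fixed algebra of $x\mapsto-x^*$ in $\fg_\C$ is the dual transvection algebra. By (K4), the fixed algebra $\fl(C)$ in the image of $\fq(C)$ is some $L_\alg(\fs,\sigma_0)$. On it, $-B$ is a positive multiple of the averaged negative Killing form, and $\I D=\omega(d/dt+\ad x)$ with $x\in\fs^{\sigma_0}$ and $\omega\ne0$. Applying $u(t)\mapsto e^{t\ad x}u(t)$ and substituting $t=\omega s$, we obtain
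\[
\fl(C)\cong\cL(\fs,\sigma,l),\qquad \I D=d/ds .
\]

Suppose first that $\theta$ preserves $\fl(C)$. By (S) we have $\theta u(s)=\theta_su(\pm s+s_0)$. Since $\theta$ anticommutes with $d/ds$, the sign is negative and $\theta_s=\rho_0$ is constant. After a translation we may assume $s_0=0$. Then $\rho_0^2=\id$, and the periodicity of $\theta u$ gives $\sigma\rho_0\sigma=\rho_0$. So $\rho_1=\sigma\rho_0$ satisfies $\rho_1^2=\id$ and $\rho_1\rho_0=\sigma$. We obtain a loop block with $\fu=\fs$.

If $\theta$ does not preserve $\fl(C)$, send $u+\theta v\in\fl(C)\oplus\theta\,\fl(C)$ to the loop $(u(s),v(-s))$. This gives a loop block with $\fu=\fs\oplus\fs$, $\rho_0(x,y)=(y,x)$ and $\rho_1(x,y)=(\sigma y,\sigma^{-1}x)$.

In both cases the block has $\epsilon=1$ in the dual space, and hence $\epsilon=-1$ in $\fp$ itself. (The sign of $D$ does not matter, since $\theta$ conjugates $D$ into $-D$.) Thus $\fl$ is a direct sum of blocks. The family is admissible because $J=-D^2$ on $W$.
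\end{proof}

\begin{proposition}\label{riem}
A Riemannian symmetric space in which some vector has a discrete Jacobi operator is finite dimensional.
\end{proposition}

\begin{proof}
Take the product with a timelike line $\R e$, and add a large multiple of $e$ to the given vector. This gives a discrete Lorentzian space in which all restricted roots vanish on $e$. So they are spacelike, and Lemma \ref{comp} applies. A component of type (H) or (A) would give a null vector $h_\delta$ orthogonal to $e$, which is impossible. Therefore $\fq$ is a union of finite dimensional subalgebras.

Let $\lambda$ be hyperbolic and $0\ne x\in\fg^\lambda\cap\fg$. The bracket $[x,\theta x]$ lies in $\fa$, so $x$, $\theta x$ and $t_\lambda$ span an $\mathfrak{sl}_2$. This acts locally finitely on $\fq$. Hence $2(\lambda,\mu)/(\lambda,\lambda)\in\Z$ for all hyperbolic $\lambda,\mu$. By the Cauchy-Schwarz inequality these integers have modulus at most $4$. Letting $\lambda$ run through a basis of the span, we see that there are only finitely many $\mu$. The same holds for the elliptic roots.
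\end{proof}

\section{Spaces with a timelike root}

In this chapter $\fp$ is indecomposable and has a timelike restricted root. Passing to the dual if necessary, we assume that this root is hyperbolic.

\begin{lemma}\label{simple}
The only $\theta$-invariant ideals of $\fg$ are $0$ and $\fg$. In particular $\fg_\C=\fq$, and there are no nonzero parallel vectors.
\end{lemma}

\begin{proof}
Let $\mathfrak i\ne0$ be a $\theta$-invariant ideal and $\fa_1=\mathfrak i\cap\fa$. The ideal $\mathfrak i_\C$ is a sum of weight spaces, and it contains $t_\mu$ if it meets $\fg^\mu$. It does not lie in $\fm_\C$, so $\fa_1\ne0$. A restricted root $\mu$ either vanishes on $\fa_1$, or satisfies $\fg^\mu\subset\mathfrak i_\C$ and $t_\mu\in(\fa_1)_\C$. Applied to a timelike root, this shows that $\fa_1$ contains a timelike vector or is orthogonal to one. So $\fa_1$ is nondegenerate, and Lemma \ref{split} (i) gives $\fa_1=\fa$. Then $\mathfrak i$ contains $\fp$.
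\end{proof}

\begin{theorem}\label{growth}
Either $\fp$ has finite dimension and constant nonzero curvature, or there is $a>0$ such that $N(r)\ge e^{ar}$ for all large $r$.
\end{theorem}

\begin{proof}
By Corollary \ref{equiv} and Lemma \ref{neg} there is a root $\alpha\in\Delta$ of negative norm whose restriction $\lambda$ is timelike. We may assume $\lambda(d)>0$.

(i) Suppose that all restricted roots other than $\pm\lambda$ are orthogonal to $\lambda$. Lemma \ref{split} (i) then gives $\fa=\R d$ and $\Sigma=\{\pm\lambda\}$. So $\fp$ has finite dimension, and for some $K\ne0$ the identity
\[
R(x,v)v=K\big(\langle v,v\rangle x-\langle x,v\rangle v\big)\qquad(x\in\fp)
\]
holds for $v=d$. The set of vectors $v$ for which it holds is algebraic, and is invariant under scaling and under the holonomy group. Since $[\fk,d]=d^\perp$, this set has interior points. So it is all of $\fp$, and the curvature is constant.

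(ii) Otherwise there is $\mu\in\Sigma$ with $\mu\ne\lambda$ and $(\lambda,\mu)<0$. If $\mu+\tau$ is a root, so is $\mu-\tau$, and the products of these two roots with $\alpha$ add up to $2(\lambda,\mu)$. Hence there is a root $\beta$ with restriction $\mu$ and $(\alpha,\beta)<0$. For all $n\ge0$, the form $\mu+n\lambda$ is different from $0$ and from $\lambda$. So by Lemma \ref{herm} (ii) all $\beta+n\alpha$ are roots. Replacing $\beta$ by one of them, we achieve
\[
(\alpha,\alpha)<0,\quad(\alpha,\beta)<0,\quad(\beta,\beta)<0,\quad 0<\alpha(d)<\beta(d).
\]
By the same lemma, $m\alpha+n\beta$ is a root for all integers $m,n\ge1$.

We claim that there are roots $\alpha',\beta'$ in the cone $\R_{\ge0}\alpha+\R_{\ge0}\beta$ and nonzero vectors $x\in\fg_{\alpha'}$, $y\in\fg_{\beta'}$ with $[x^*,y]=0$.

Assume first that $\alpha$ and $\beta$ are linearly independent. The lattice $\Z\alpha+\Z\beta$ contains infinitely many $\gamma$ with $|\gamma(d)|\le\beta(d)$. Only finitely many of them are roots. For noncompact roots this follows from Lemma \ref{roots}. For compact roots it holds because roots of different simple ideals of $\fm$ are linearly independent. Choose $\gamma\ne0$ in the lattice which is not a root, and put $\alpha'=n(\alpha+\beta)$ and $\beta'=\alpha'+\gamma$ with $n$ large. Then any $x$ and $y$ will do.

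Now let $\beta$ be a multiple of $\alpha$. The roots on the ray $\R_{>0}\alpha$ form a discrete set with a smallest element $\alpha'$. If $\dim\fg_{\alpha'}\ge2$, take $\beta'=\alpha'$ and $x,y$ orthogonal. Otherwise let $\beta'$ be the next root on the ray. Then $[x^*,y]$ is a multiple of $x$, and it vanishes because $H([x^*,y],x)=H(y,[x,x])=0$. This proves the claim.

All inner products between $\alpha'$ and $\beta'$ are negative. By Corollary \ref{free}, $x$ and $y$ generate a free Lie algebra. For large $n$, its elements of length $n$ span a space of dimension at least $2^n/2n$. They lie in weight spaces $\fg^\nu$ with $0<\nu(d)\le nr_0$, where $r_0=\max(\alpha'(d),\beta'(d))$. By Lemma \ref{roots} we get $N(nr_0)\ge2^n/2n$.
\end{proof}

\begin{proposition}\label{contra}
Let $A=(a_{jk})$. Then $\fg_\C$ is isomorphic to the contragredient Lie algebra $\fg'(A)$ modulo its center. If $B$ is negative definite on $[\fm,\fm]$, then $A$ satisfies the conditions of Lemma \ref{gen}, so that $\fg'(A)$ is a generalized Kac-Moody algebra in the sense of Borcherds.
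\end{proposition}

\begin{proof}
By Lemmas \ref{simple} and \ref{gen}, $\fg_\C$ is generated by the $e_j,f_j$ and has no center. Apply Lemma \ref{embed} to all finite sets of indices. The condition on $B$ means that all compact roots have positive norm.
\end{proof}

\begin{remark}\label{e10}
Such spaces exist in infinite dimensions. Take an indecomposable symmetrizable generalized Cartan matrix of size $n$ whose symmetrization has signature $(n-1,1)$, for instance $E_{10}$. Let $\fg$ be the split real Kac-Moody algebra, $\theta$ the Chevalley involution and $B$ the standard form. Then $\fp$ is Lorentzian by Theorem 11.7 of \cite{Kac}. By (K3) there is a timelike $d$ in the Cartan subalgebra on which all simple roots are positive, and its Jacobi operator is discrete. The space is indecomposable because $\fg$ is simple. The corresponding coset spaces are studied in \cite{FHHK}.
\end{remark}

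\section{The classification}

\begin{theorem}\label{main}
Every discrete Lorentzian symmetric space is the product of a finite dimensional Riemannian symmetric space and an indecomposable discrete Lorentzian symmetric space. If $\fp$ is indecomposable, exactly one of the following holds.
\begin{enumerate}
\item[(I)] $\fp$ is the line, or a de Sitter or anti-de Sitter space of finite dimension.
\item[(II)] $\fp$ has a nonzero parallel null vector, and $\fp\cong M(\cF)$ for an admissible family $\cF$. This family is unique up to equivalence and rescaling.
\item[(III)] $\fg$ has no $\theta$-invariant ideals other than $0$ and $\fg$, and there is $a>0$ such that $N(r)\ge e^{ar}$ for all large $r$.
\end{enumerate}
Conversely, every admissible family defines a space of type (II).
\end{theorem}

\begin{proof}
Let $\fp=\fp_1\oplus\fp_2$ be a decomposition with $\fp_1$ Lorentzian, and write $d=d_1+d_2$. Then $d_1$ is timelike, and $J$ is the direct sum of the Jacobi operators of $d_1$ and $d_2$. So both of these are discrete. By Proposition \ref{riem}, $\fp_2$ has finite dimension. It meets $\ker J$, since either $d_2\ne0$ or $\fp_2\subset\ker J$. As $\ker J$ has finite dimension, only finitely many factors can be split off.

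Now let $\fp$ be indecomposable of dimension at least $2$. If there is no timelike restricted root, then (II) holds by Theorems \ref{wave} and \ref{iso}. Otherwise (I) or (III) holds by Lemma \ref{simple} and Theorem \ref{growth}. The three cases exclude each other, since a parallel null vector spans a proper $\theta$-invariant ideal and does not exist in case (I). The converse is Proposition \ref{model}.
\end{proof}

In finite dimensions only oscillators can occur in (II), and (III) is impossible. This is the theorem of Cahen and Wallach. In general we obtain:

\begin{corollary}\label{subexp}
Let $\fp$ be an indecomposable discrete Lorentzian symmetric space of infinite dimension with $\liminf_{r\to\infty}r^{-1}\log N(r)=0$. Then $\fp$ is a plane wave $M(\cF)$. In particular it has a parallel null vector. \qed
\end{corollary}

If $c$ is a parallel null vector, then $\fk$ acts on the Euclidean \emph{screen space} $(\fp\cap c^\perp)/\R c$. We call this action \emph{indecomposable} if the screen space is not the orthogonal sum of two nonzero invariant subspaces.

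\begin{corollary}\label{char}
Let $\fp$ be an indecomposable discrete Lorentzian symmetric space of infinite dimension. Then $\fp$ is an affine Kac-Moody symmetric space, of compact or noncompact type, if and only if it has a parallel null vector and the holonomy algebra acts indecomposably on the screen space.
\end{corollary}

\begin{proof}
The screen space of $M(\cF)$ is $W=\bigoplus W_j$. If the action is indecomposable, $\cF$ consists of a single block, and this is not an oscillator.

Conversely, consider a single loop block, by duality with $\epsilon=1$. Let $W=W'\oplus W''$ be an orthogonal invariant decomposition. Then $[W',W'']_\fl$ lies in $\fk$ and is orthogonal to $\fk$, so it is zero. For $0<s<l$, the loops in $W$ take all values in $\fu$ at $s$. So the commuting subspaces $W'(s)$ and $W''(s)$ span $\fu$, and are therefore ideals. If $\fu$ is simple, one of them vanishes for each $s$. Since the loops are analytic, $W'$ or $W''$ is zero. If $\fu=\fs\oplus\fs$, apply the same argument to the first components, which determine the elements of $W$.
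\end{proof}

\begin{remark}\label{smooth}
The results also apply in the smooth setting. Let $\fp^\infty$ be a Lorentzian symmetric space and $d$ a timelike vector. Suppose that $J$ extends to a self-adjoint operator with compact resolvent on the Hilbert completion of $d^\perp$, that $\fp^\infty$ is the Fr\'echet space of its smooth vectors (together with $\R d$), and that $R$ is continuous. The elements of the transvection algebra on which $\ad d$ is locally finite form a subalgebra. Hence the span $\fp$ of the eigenvectors of $J$ is closed under $R$, and is a discrete Lorentzian symmetric space. It is dense in $\fp^\infty$ and so determines $R$.

The isomorphism in Theorem \ref{wave} takes $d$ to a vector $d_0+tc$. So if $\fp$ is a plane wave, $\fp^\infty$ is obtained by replacing $W$ with the smooth vectors of $D^2$. For a single loop block these are the smooth loops, and we recover the smooth Kac-Moody symmetric spaces of \cite{Hei} and \cite{Pop}.
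\end{remark}

\appendix
\section{Contragredient Lie algebras}

Let $A=(a_{jk})$ be a finite real symmetric matrix. Let $\tilde\fg(A)$ be the complex Lie algebra with generators $E_j,F_j,H_j$ and relations
\[
[E_j,F_k]=\delta_{jk}H_j,\quad[H_j,H_k]=0,\quad[H_j,E_k]=a_{jk}E_k,\quad[H_j,F_k]=-a_{jk}F_k .
\]
It is graded by the lattice with basis $\gamma_j=\deg E_j$, on which we put $(\gamma_j,\gamma_k)=a_{jk}$. It is the direct sum of the span of the $H_j$ and of the free Lie algebras $\tilde\fn_+$ and $\tilde\fn_-$ on the $E_j$ and the $F_j$. The contragredient algebra $\fg'(A)$ is its quotient by the largest graded ideal $\fr_+\oplus\fr_-$ contained in $\tilde\fn_+\oplus\tilde\fn_-$. For an infinite matrix, $\fg'(A)$ is the union of the algebras belonging to its finite principal submatrices. We use the following results from \cite{Kac}.

\begin{enumerate}
\item[(K1)] (Theorem 2.2) There is an invariant symmetric form on $\tilde\fg(A)$, compatible with the grading, with $(E_j,F_k)=\delta_{jk}$. The radicals of the resulting pairing between $\tilde\fn_+$ and $\tilde\fn_-$ are $\fr_+$ and $\fr_-$.

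\item[(K2)] (Proposition 9.11) The ideal $\fr_+$ is generated by elements whose degrees $\gamma=\sum n_j\gamma_j$ satisfy $\sum n_j\ge2$ and $(\gamma,\gamma)=\sum n_ja_{jj}$.

\item[(K3)] (Chapter 4 and Theorem 5.6) Suppose that all $a_{jj}>0$ and that $(2a_{jk}/a_{jj})$ is an indecomposable generalized Cartan matrix. It is of finite type if $A$ is positive definite, of affine type if $A$ is positive semidefinite and degenerate, and of indefinite type otherwise. In the first two cases all proper principal submatrices are of finite type. In the third case $\fg'(A)$ has a root $\gamma=\sum n_j\gamma_j$ with $n_j>0$ and $(\gamma,\gamma_j)<0$ for all $j$.

\item[(K4)] (Theorems 7.4 and 8.3) In the affine case, the center of $\fg'(A)$ is spanned by $\sum n_jH_j$, where $n_j>0$ and $\sum_j n_ja_{jk}=0$. The quotient by the center is isomorphic to $L_\alg(\fs,\sigma_0)_\C$, with $\fs$ compact simple and $\sigma_0$ a diagram automorphism. The isomorphism can be chosen as follows.
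\begin{itemize}
\item The invariant form becomes a multiple of the averaged Killing form.
\item The conjugate linear involution $E_j\mapsto-F_j$ becomes conjugation with respect to $L_\alg(\fs,\sigma_0)$.
\item For real $r_j$, the derivation $E_j\mapsto\I r_jE_j$, $F_j\mapsto-\I r_jF_j$ becomes $\omega\,d/dt+\ad x$. Here $x\in\fs^{\sigma_0}$, and $\omega$ is a fixed nonzero multiple of $\sum n_jr_j$.
\end{itemize}
\end{enumerate}

We now use the notation of Chapter 4.

\begin{lemma}\label{embed}
Let $\beta_1,\dots,\beta_n\in\Delta$ be positive roots. Let $x_j\in\fg_{\beta_j}$ and $y_j=\pm x_j^*$ satisfy $[x_j,y_k]=\delta_{jk}h_{\beta_j}$, and put $A=((\beta_j,\beta_k))$. Then $E_j\mapsto x_j$, $F_j\mapsto y_j$ defines a homomorphism $\fg'(A)\to\fg_\C$ whose kernel is a central subspace of the span of the $H_j$.
\end{lemma}

\begin{proof}
The assignment defines a homomorphism $\pi$ on $\tilde\fg(A)$. It maps $\tilde\fn_+$ into $\fn$, $\tilde\fn_-$ into $\fn^*$ and the $H_j$ into $\fh$. So its kernel is the sum of its intersections with these three parts.

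The form $\pi^*B$ is invariant, takes the value $\delta_{jk}$ on $(E_j,F_k)$, and makes the $H_j$ orthogonal to $\tilde\fn_\pm$. By induction on the length of brackets, these properties determine the pairing between $\tilde\fn_+$ and $\tilde\fn_-$. So it is the pairing of (K1), and $\ker\pi\cap\tilde\fn_\pm\subset\fr_\pm$.

Conversely, let $u\in\fr_\pm$ be homogeneous. Then $\pi u$ lies in a root space, and $(\pi u)^*\in\pi\tilde\fn_\mp$. Hence $|\pi u|^2=0$. Since $H$ is definite on root spaces, $\pi u=0$. What remains of the kernel in $\fg'(A)$ is an ideal contained in the span of the $H_j$, and such an ideal is central.
\end{proof}

\begin{corollary}\label{free}
Let $\alpha,\beta\in\Delta$ be positive noncompact roots, possibly equal, such that $(\alpha,\alpha)$, $(\alpha,\beta)$ and $(\beta,\beta)$ are negative. If $x\in\fg_\alpha$ and $y\in\fg_\beta$ are nonzero and $[x^*,y]=0$, then $x$ and $y$ generate a free Lie algebra.
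\end{corollary}

\begin{proof}
Normalize $|x|^2=|y|^2=1$ and apply Lemma \ref{embed}. For $\gamma=n_1\gamma_1+n_2\gamma_2$ with $n_j\ge0$ and $n_1+n_2\ge2$ we have
\[
(\gamma,\gamma)-n_1a_{11}-n_2a_{22}=n_1(n_1-1)a_{11}+n_2(n_2-1)a_{22}+2n_1n_2a_{12}<0 .
\]
So $\fr_+=0$ by (K2).
\end{proof}

\begin{thebibliography}{FHHK}

\bibitem[ABGP]{ABGP} B. Allison, S. Berman, Y. Gao, A. Pianzola, \emph{A characterization of affine Kac-Moody Lie algebras}, Comm. Math. Phys. 185 (1997), 671--688.

\bibitem[B$_3$R]{B3R} V. Back-Valente, N. Bardy-Panse, H. Ben Messaoud, G. Rousseau, \emph{Formes presque-d\'eploy\'ees des alg\`ebres de Kac-Moody: classification et racines relatives}, J. Algebra 171 (1995), 43--96.

\bibitem[Bor]{Bor} R. Borcherds, \emph{Generalized Kac-Moody algebras}, J. Algebra 115 (1988), 501--512.

\bibitem[CW]{CW} M. Cahen, N. Wallach, \emph{Lorentzian symmetric spaces}, Bull. Amer. Math. Soc. 76 (1970), 585--591.

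\bibitem[Duc]{Duc} B. Duchesne, \emph{Infinite dimensional Riemannian symmetric spaces with fixed-sign curvature operator}, Ann. Inst. Fourier 65 (2015), 211--244.

\bibitem[Fre1]{Fre1} W. Freyn, \emph{Kac-Moody geometry}, in: Global Differential Geometry, Springer, 2012, 55--92; arXiv:1003.4435.

\bibitem[Fre2]{Fre2} W. Freyn, \emph{Affine Kac-Moody symmetric spaces}, arXiv:1109.2837.

\bibitem[Fre3]{Fre3} W. Freyn, \emph{Orthogonal symmetric affine Kac-Moody algebras}, Trans. Amer. Math. Soc. 367 (2015), 7133--7159.

\bibitem[FHHK]{FHHK} W. Freyn, T. Hartnick, M. Horn, R. K\"ohl, \emph{Kac-Moody symmetric spaces}, M\"unster J. Math. 13 (2020), 1--114.

\bibitem[Hei]{Hei} E. Heintze, \emph{Toward symmetric spaces of affine Kac-Moody type}, Int. J. Geom. Methods Mod. Phys. 3 (2006), 881--898.

\bibitem[HG]{HG} E. Heintze, C. Gro{\ss}, \emph{Finite order automorphisms and real forms of affine Kac-Moody algebras in the smooth and algebraic category}, Mem. Amer. Math. Soc. 219 (2012). Numbering as in the arXiv version of 2009.

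\bibitem[HPTT]{HPTT} E. Heintze, R. Palais, C.-L. Terng, G. Thorbergsson, \emph{Hyperpolar actions on symmetric spaces}, in: Geometry, Topology and Physics for Raoul Bott, International Press, 1995, 214--245.

\bibitem[Kac]{Kac} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd edition, Cambridge University Press, 1990.

\bibitem[KO]{KO} I. Kath, M. Olbrich, \emph{The classification problem for pseudo-Riemannian symmetric spaces}, arXiv:math/0612101.

\bibitem[MR]{MR} A. Medina, P. Revoy, \emph{Alg\`ebres de Lie et produit scalaire invariant}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 553--561.

\bibitem[Pop]{Pop} B. Popescu, \emph{Infinite dimensional symmetric spaces}, Dissertation, Universit\"at Augsburg, 2005.

\bibitem[Ter]{Ter} C.-L. Terng, \emph{Polar actions on Hilbert space}, J. Geom. Anal. 5 (1995), 129--150.

\end{thebibliography}

\end{document}
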